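# Tight Communication Bounds for Private Set Intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *private set intersection* (PSI) protocol lets two parties with $n$ keys each find their common keys without revealing the others. The leading protocols send $\Theta(n\log(n/\delta))$ bits for error $\delta$, while the known lower bound for general protocols is $\Omega(n)$. We close this gap for semi-honest parties. The answer depends on the tools that are allowed.

Protocols based on oblivious transfer or vector oblivious linear evaluation use correlated randomness and a random oracle. We show that with these tools and small $\delta$, *each* party must send $n\log_2(n/\delta)-O(n)$ bits, in any number of rounds. This is tight, including the leading constant.

We also give a protocol that sends only a constant number of bits per key, independent of $n$ and of the security parameter, under the decisional composite residuosity assumption. For large sets, its communication and its number of rounds are both optimal up to constant factors.

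## 1 Introduction

In *private set intersection* (PSI), a receiver R holds a set $X\subseteq\mathcal U$ and a sender S holds a set $Y\subseteq \mathcal U$, both of size $n$. R should learn $X\cap Y$ and nothing else, and S should learn nothing. Throughout, the parties are *semi-honest*: they follow the protocol but may analyze what they see. We write $\kappa$ for the computational security parameter and $\delta$ for the permitted error. Logarithms are binary.

Every protocol needs $\Omega(n)$ bits because it solves set disjointness [22, 18]. Without privacy, $O(n)$ bits suffice [8]. The best private protocols spend $\Theta(\log(n/\delta))$ bits per key [27]. We ask whether this factor is necessary.

We first consider the *dealer model*, in which the parties get a random oracle and arbitrary input-independent correlated randomness for free. It captures protocols built from hashing and random instances of oblivious transfer (OT) or vector oblivious linear evaluation (VOLE), such as [10, 28, 27, 5]. A protocol is *$(\delta,Q)$-secure* if its error and its leakage against $Q$ oracle queries are at most $\delta$ (see Section 2). Choosing the parameters of a known protocol carefully gives the following.

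**Theorem 1** (a tuning of [27, 5])**.** *For all $n$, $Q$ and $\delta\le\frac12$ there is a $(\delta,Q)$-secure PSI protocol in the dealer model in which each party makes $O(n)$ oracle queries and sends one message of $n\log(n/\delta)+O(n+\log^3(n/\delta))$ bits.*

Our first main result says that neither more rounds nor other correlations can improve on this.

**Theorem 2.** *There is a constant $C$ with the following property. Let $\delta\le2^{-9}$ and $|\mathcal U|\ge n\lceil n/\delta\rceil$. Consider a PSI protocol in the dealer model with at most $q\ge1$ oracle queries per party that is $(\delta,(qn/\delta)^C)$-secure. Then each party sends, in the worst case, at least*
$$(1-72\delta)\,n\log(n/\delta)-12n \quad\text{bits.}$$

If also $\delta\le1/\log n$ and $\log^3(n/\delta)\le n$, the optimum is therefore $n\log(n/\delta)\pm O(n)$ bits per party. The proof applies even if the only output is whether $X\cap Y$ is empty. In asymptotic terms, an efficient protocol for $\kappa$-bit keys with negligible error and negligible leakage against polynomially many queries needs $\omega(n\log\kappa)$ bits in this model.

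Our second main result removes the factor by using the *decisional composite residuosity* (DCR) assumption. We call the protocol *sieve PSI*.

**Theorem 3.** *Assume DCR. There is a PSI protocol for $\kappa$-bit keys, without dealer or oracle, that has negligible error, sends $O(n)+\mathrm{poly}(\kappa)$ bits in $O(\log^*\kappa)$ rounds, and runs in time $n\cdot\mathrm{poly}(\kappa)$.*

Here $n$ is any polynomial in $\kappa$. The constant in $O(n)$ is absolute and the terms $\mathrm{poly}(\kappa)$ do not depend on $n$. Once $n$ exceeds the additive term, the communication is optimal up to a constant factor. So is the number of rounds, since $O(n)$-bit protocols need $\log^*n-O(1)$ rounds even without privacy [30].

| | Tools | Total bits | Bound |
|---|---|---|---|
| [22, 18] | any | $\Omega(n)$ | lower |
| [18] | Paillier encryption | $O(n)$ ciphertexts | upper |
| [10, 28] | OT or VOLE, oracle | $O(n\kappa)$ | upper |
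| [27] | VOLE, oracle | $O(n\log(n/\delta))$ | upper |
| Theorem 1 | VOLE, oracle | $2n\log(n/\delta)+O(n)$ | upper |
| **Theorem 2** | any correlation, oracle | $2n\log(n/\delta)-O(n)$ | lower |
| **Theorem 3** | DCR | $O(n)$ | upper |

*Table 1. Communication of semi-honest PSI for large $n$ and $\delta\le1/\log n$.*

**Scope.** The results are asymptotic. We have not optimized the exponent $C$, and the polynomial overheads in Theorem 3 are far too large for practice. Under lattice assumptions one could instead run a non-private protocol inside rate-1 fully homomorphic encryption [7], so we claim no novelty for an $O(n)$ bound in that setting. DCR is not known to imply fully homomorphic encryption.

**Outline.** Section 2 fixes the models and tools. Section 3 describes both protocols and the idea of the lower bound, and Section 4 discusses related work. Sections 5, 6 and 7 prove Theorems 1, 2 and 3.

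## 2 Security Models, Retrieval and Shared Products

**The dealer model.** A dealer samples $(\rho_R,\rho_S)$ from an arbitrary finite distribution with rational probabilities, independently of the inputs and of a random oracle $H$. Each party receives its component, which includes its private coins. This does not count as communication. The parties then exchange a transcript $\tau$. At every point, the transcript so far determines whether the protocol has ended and who sends the next bit. A party's *view* is its input, its $\rho$ and $\tau$.

A PSI protocol is *$(\delta,Q)$-secure* if both of the following hold.

- On every input, R outputs $X\cap Y$ with probability at least $1-\delta$.
- Fix a party and two input pairs that give it the same input and the same intended output. Then no algorithm with $Q$ oracle queries and unlimited time distinguishes its two views with advantage above $\delta$.

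The second condition follows from simulation-based security with error $\delta/2$.

**The plain model.** Theorem 3 uses the standard definition. The error is negligible, and each party's view can be simulated from its input and output up to computational indistinguishability.

We assume DCR, against non-uniform adversaries, for products $N$ of two safe primes of equal length: a random $N$-th power modulo $N^2$ is indistinguishable from a random unit. Such $N$ are then hard to factor. This yields a pseudorandom function (PRF) $F_k$ whose output bits have circuits of depth $O(\log\kappa)$ in the suitably encoded key $k$ [25].

**Retrieval.** A retrieval data structure returns a prescribed $r$-bit value $f(x)$ for each of $n$ keys without storing the keys. We use the band construction of [14, 15]. Each key is hashed to a row $\vec h(x)\in\{0,1\}^m$. The row is uniformly random in a window of $w$ consecutive positions and zero elsewhere, and the window starts at a uniform position in $[m-w+1]$. The data structure is a vector $Z\in\mathbb F_{2^r}^m$ with $\vec h(x)Z=f(x)$ for all keys. It exists whenever the rows are linearly independent.

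**Perfect hashing.** For a set of at most $m$ strings of $\kappa$ bits, one can find in expected polynomial time an efficiently computable function into $[m]$ that is injective on the set and is described by $O(m+\log\kappa)$ bits [19].

**Shared products.** Two parties *share* a bit if they hold one bit each and the xor of the two is that bit. We need the following special case of the succinct homomorphic secret sharing of Abram, Roy and Scholl [1]. Section 7.3 proves it in the form stated here.

**Lemma 4** (after [1])**.** *Assume DCR, and let $\ell,M,B,D$ be polynomially bounded in $\kappa$. A* key holder *with $k\in\{0,1\}^\ell$ sends one message to a* data holder *with $b\in\{0,1\}^M$ and receives one reply. The messages have total length $(B^2+M/B+\ell+D)P(\kappa)$ for a fixed polynomial $P$, and the following hold.*

**(a)** *For every fixed $j\in[M]$ and every fixed width-5 branching program $\varphi$ of length at most $D$, the parties can compute shares of $b_j\varphi(k)$ without further communication, except with negligible probability.*

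**(b)** *For every $k$, the first message is computationally indistinguishable from the first message for the key $0^\ell$.*

**(c)** *Up to negligible statistical distance, the key holder's view does not depend on $b$.*

*The exchange takes time $(MB+B^2+\ell+D)\,\mathrm{poly}(\kappa)$, and each product takes time $D\cdot\mathrm{poly}(\kappa)$.*

## 3 Dealer PSI and Sieve PSI

Both protocols begin by replacing keys with *tags*. Common keys get the same tag on both sides, and the tags of $Y\setminus X$ look random to R. It is then safe for S to reveal anything about its set of tags.

### 3.1 PSI with a Dealer

This is the protocol of [28, 27] with band retrieval in both directions. Let $r=\lceil\log(8n/\delta)\rceil$ and $\mathbb F=\mathbb F_{2^r}$. Let $\mathbb K$ be an extension field of $\mathbb F$ with at least $8Q/\delta$ elements. The oracle provides independent row functions $\vec h,\vec h'$ and fingerprint functions $f,f'$ with values in $\mathbb F$.

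The dealer picks uniform $\Delta\in\mathbb K$, $U\in\mathbb F^m$ and $V\in\mathbb K^m$. It gives $(\Delta,V)$ to S and $(U,V')$ to R, where $V'=V+\Delta U$.

1. R solves $\vec h(x)Z_R=f(x)$ for $x\in X$ and sends $Z_R+U$. Its tags are $t(x)=(x,\vec h(x)V')$.
2. S computes $V+\Delta(Z_R+U)=V'+\Delta Z_R$, and from this its tags
$$t(y)=\big(y,\ \vec h(y)V'+\Delta\,(\vec h(y)Z_R+f(y))\big).$$
It sorts the pairs $(\vec h'(t(y)),f'(t(y)))$, solves $\vec h'(t(y))Z_S=f'(t(y))$ for $y\in Y$, and sends $Z_S$.
3. R outputs all $x\in X$ with $\vec h'(t(x))Z_S=f'(t(x))$.

A party whose system has no solution uses the zero vector.

### 3.2 Sieve PSI

Both messages above cost $\log(n/\delta)$ bits per key. Sieve PSI replaces the first by an application of Lemma 4. It replaces the second by an interactive search whose course is hidden from S.

Assume that $\kappa$ is a power of two. S starts by sending a PRF seed, which defines all the *public hash functions* below.

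**Computing tags.** Take public hash functions $h_1,\dots,h_\kappa$ into $[2n]$ and $g$ into $\{0,1\}^\kappa$. R forms the complement of a Bloom filter: it sets $b_{i,j}=1$ if and only if no $x\in X$ has $h_i(x)=j$. The parties apply Lemma 4, with R holding $b$ and S holding a fresh PRF key $k$. For any key $x$ they can now compute shares $\sigma_R(x)$ and $\sigma_S(x)$ of
$$u(x)=\bigoplus_{i=1}^{\kappa} b_{i,h_i(x)}\,F_k(x,i)\ \in\{0,1\}^\kappa .$$
R uses the tags $g(x)\oplus\sigma_R(x)$ and S uses the tags $g(y)\oplus\sigma_S(y)$. Since $u$ vanishes on $X$, common keys get equal tags.

**Buckets and slots.** Let $m=2\kappa^5$. A public hash function distributes the tags over $\lceil 2n/m\rceil$ buckets, which are processed in parallel. A party with more than $m$ tags in a bucket drops the largest ones.

For each bucket, S sends a perfect hash function $\pi$ for its tags. It stores each tag $t$ in slot $\pi(t)$ of a table $T[1..m]$, and unused slots hold $0^\kappa$. If $\kappa$ time-bounded attempts to find $\pi$ all fail, S treats the bucket as empty.

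Each tag $a$ of R in the bucket is a *candidate* for slot $\pi(a)$. It is *true* if $a=T[\pi(a)]$ and *false* otherwise. R will discard the false candidates and output the keys of the remaining ones. A slot is *live* as long as it has a candidate.

**Sieving.** We first describe the search without regard to the privacy of R. R begins by announcing which slots are live, using $m$ bits. The parties then run a sequence of *layers* with group sizes
$$s_1=1,\qquad s_{i+1}=\min\{\kappa,\,16^{\sqrt{s_i}}\},$$
ending with the first layer that has $s_i=\kappa$. The hash length is $c_i=8\sqrt{s_i}+2$, except that it is $\kappa$ in the last layer.

> **Algorithm 1.** One layer with group size $s$ and hash length $c$.
>
> Split the slots into $m/s$ consecutive groups. Let $\gamma,\gamma'$ be fresh public hash functions into $\{0,1\}^c$.
>
> 1. For each group, S reports the xor of $\gamma(T[j])$ over its live slots $j$.
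> 2. R *flags* a group if this differs from the xor of $\gamma(a)$ over the group's candidates $a$, or if one of its slots has more than one candidate. R announces the $m/s$ flags.
> 3. The slots of the flagged groups form a list, which is truncated or padded to length $m/s$. S reports $\gamma'(T[j])$ for each listed slot $j$, and zeros for the padding.
> 4. R discards each candidate $a$ of a listed slot $j$ with $\gamma'(a)\ne\gamma'(T[j])$. It announces which listed slots are still live, using $m/s$ bits.

**Hiding the announcements.** The parties apply Lemma 4 a second time with the roles exchanged. R holds a fresh PRF key $k'$. The data of S consists of the values $\gamma(T[j])$ and $\gamma'(T[j])$ for all buckets, slots and layers.

R masks each announced bit with its own output bit of $F_{k'}$. Every bit that S has to report is an xor of data bits, and the announcements determine which data bits take part. Once the masked announcements are known, this selection is a public function of $k'$. So S sends the xor of its shares of the corresponding products, and R adds its own shares. Each announced or reported bit still costs exactly one bit.

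### 3.3 Analysis Outline

For the sieve, we show that a layer with group size $s$ starts with at most $m/s^2$ false candidates. Then all flagged groups fit in the list, and the layer can afford long hash values because it sends few of them. Long hash values in turn leave far fewer false candidates for the next layer.

For the lower bound, consider an observer who knows the transcript and $\rho_R$ and has made suitable oracle queries. Let $L$ be the set of keys that, in the observer's eyes, have become unlikely to belong to $Y$. Correctness forces $L$ to contain almost all of $X$. Privacy forces $|L|=O(n)$, because R could compute $L$ as well. The messages of R therefore encode an approximate membership filter for $X$ with false positive rate $O(\delta/n)$, which costs $\log(n/\delta)-O(1)$ bits per key.

## 4 Related Results and Techniques

**PSI from retrieval.** The protocol in Section 3.1 is due to Rindal and Schoppmann [28], and the use of a small subfield is due to Raghuraman and Rindal [27]. Bui and Couteau [9] also remove the dependence on $\kappa$. Bienstock, Patel, Seo and Yeo [5] introduced band matrices to PSI. Theorem 1 adds only a choice of parameters. Laconic PSI [2] makes the communication nearly independent of one set but pays at least $\kappa$ bits for each key of the other.

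**Lower bounds.** Bounds of order $n\log n$ are known for one-round protocols without privacy [23, 30], but interaction defeats them. Damgård, Larsen and Nielsen [13] prove communication lower bounds for statistically secure computation with preprocessing. Hoover, Persiano and Yeo [21] prove communication lower bounds for secure computation from a random oracle. We know of no earlier superlinear bound for PSI with an unrestricted number of rounds. We handle the oracle with the eavesdropper of Barak and Mahmoody [3]. Haitner, Omri and Zarosim [20] used the same machinery to carry other information-theoretic bounds over to the oracle setting.

**Checking many equalities at once.** Verifying growing groups and revisiting only those that fail goes back to Feder, Kushilevitz, Naor and Nisan [17]. Schedules with $\log^*$ rounds appear in [8, 30]. Our sieve is a variant in which all message lengths are fixed and all replies are linear in the data of S. These two properties let us hide it at no extra cost per bit. The general compiler of Naor and Nissim [24] would multiply the communication by a polynomial in $\kappa$.

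**Homomorphic secret sharing.** Evaluating branching programs on shares, with inputs masked by a PRF, is due to Boyle, Gilboa and Ishai [6]. The proof of Lemma 4 combines the distributed logarithm of [26, 29] with trapdoor hashing [16], as in [1]. Our tags combine the Bloom filter approach to PSI, as in [10], with the constrained PRFs of Couteau, Meyer, Passelègue and Riahinia [11].

## 5 Analysis of Dealer PSI

We need an explicit failure probability for band retrieval. The union bound over intervals follows the treatment of minimal dependent sets in [15].

**Lemma 5.** *Let $0<\varepsilon\le\ln2$ and $m-w+1\ge n/(1-\varepsilon)$. Then $n$ random rows are linearly dependent with probability at most $m^2e^{-\varepsilon(w-1)}$.*

*Proof.* The windows of a minimal dependent set cover an interval $I$, since otherwise the set would split into two dependent sets. Let $n_I$ be the number of rows whose window lies in $I$. It is binomial with mean at most $(1-\varepsilon)(|I|-w+1)$.

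Given the starting positions, a set of rows covering exactly $I$ sums to zero with probability $2^{-|I|}$. So $I$ is covered by a dependent set with probability at most
$$\mathbb E\min\{1,2^{n_I-|I|}\}\le\mathbb E\,e^{\varepsilon(n_I-|I|)}\le\exp\big((1-\varepsilon)(e^\varepsilon-1)(|I|-w+1)-\varepsilon|I|\big).$$
Since $(1-\varepsilon)(e^\varepsilon-1)\le\varepsilon$, this is at most $e^{-\varepsilon(w-1)}$. There are at most $m^2$ intervals. ∎

*Proof of Theorem 1.* Take $\varepsilon=1/r$ and $m=\lceil n/(1-\varepsilon)\rceil+w-1$. For a suitable $w=O(r^2)$, each system is unsolvable with probability at most $\delta/8$. Each message has $mr=nr+O(n+r^3)$ bits.

If both systems are solved, all common keys are reported. For $x\in X\setminus Y$, the value $f'(t(x))$ is independent of $\vec h'(t(x))Z_S$. So a wrong key is reported with probability at most $n2^{-r}\le\delta/8$.

The view of S does not depend on $X$, because $U$ is a one-time pad. For the view of R, let $e(y)=\vec h(y)Z_R+f(y)$. Except with probability $\delta/4$, the function $e$ is zero on $X$ and nonzero on $Y\setminus X$.

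Compare with an ideal experiment in which S uses the tags of R for common keys, and fresh random pairs in place of $(\vec h'(t(y)),f'(t(y)))$ for $y\in Y\setminus X$. Outside the exceptional event, the two experiments agree until the distinguisher queries $t(y)$ for some $y\in Y\setminus X$. In the ideal experiment the view is independent of $\Delta$, so each query does this with probability at most $1/|\mathbb K|$. The total advantage is at most $3\delta/8$.

The ideal experiment depends on $Y$ only through $X\cap Y$. Hence two sets $Y$ with the same intersection are distinguished with advantage at most $3\delta/4$. ∎

## 6 Analysis of Arbitrary Protocols in the Dealer Model

We prove the bound for an easier task in which the parties have symmetric roles. A protocol solves *$(\delta,Q)$-private disjointness* if both of the following hold.

- On every input, the last bit of $\tau$ says correctly whether $X\cap Y=\varnothing$, with probability at least $1-\delta$.
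- If $Y$ and $Y'$ are both disjoint from $X$, then no algorithm with $Q$ queries distinguishes the views of R on $(X,Y)$ and $(X,Y')$ with advantage above $\delta$. The same holds with the parties exchanged.

**Proposition 6.** *Let $\delta\le2^{-7}$ and $|\mathcal U|\ge n\lceil n/\delta\rceil$. There is $Q=\mathrm{poly}(qn/\delta)$ such that in every protocol for $(\delta,Q)$-private disjointness with at most $q$ queries per party, each party sends at least $(1-24\delta)\,n\log(n/\delta)-9n$ bits in the worst case.*

### 6.1 Proof of Theorem 2

Take a $(\delta,Q+q)$-secure PSI protocol and let R append one bit saying whether its output is empty. This bit can be computed from the view of R with $q$ queries. On disjoint inputs it is constant except with probability $\delta$, so it adds at most $2\delta$ to the advantage of any distinguisher for the view of S.

The new protocol therefore solves $(3\delta,Q)$-private disjointness. By Proposition 6, each party of the original protocol sends at least
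$$(1-72\delta)\,n\log\tfrac{n}{3\delta}-9n-1\ \ge\ (1-72\delta)\,n\log\tfrac n\delta-12n$$
bits. ∎

### 6.2 Proof of Proposition 6

By symmetry it suffices to bound the number of bits sent by R. We use the following result.

**Theorem 7** (Barak and Mahmoody [3, Theorem 1.3])**.** *Consider a two-party protocol with independent private coins, no inputs, and at most $q$ queries per party to a random oracle. For every $\eta<1/10$ there is an eavesdropper who sees the transcript, makes $\mathrm{poly}(q/\eta)$ queries, and has the following property. With probability at least $1-\eta$ over her view, the conditional joint distribution of the two parties' views is within statistical distance $\eta$ of a product distribution.*

**The input distribution.** Let $K=\lceil n/\delta\rceil$ and identify a part of $\mathcal U$ with $[n]\times[K]$. Let $X=\{(i,x_i):i\in[n]\}$ and $Y=\{(i,y_i):i\in[n]\}$, where all $x_i$ and $y_i$ are independent and uniform in $[K]$. The sets intersect with probability at most $n/K\le\delta$.

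**The observer.** Fix a value of $\rho_R$. Let R sample $X$ privately. Let S privately sample $Y$, and $\rho_S$ conditioned on $\rho_R$. This is a protocol of the kind in Theorem 7, which we apply with $\eta=\delta/(4K)$.

Let $W$ consist of $\rho_R$ and the view of the corresponding eavesdropper, which includes $\tau$. Then $W$ can be computed from $(\rho_R,\tau)$ with $Q=\mathrm{poly}(qn/\delta)$ queries. It has two properties.

**(P1)** *On average over $W$, the conditional distribution of $(X,Y)$ is within distance $\delta/K$ of the product of its marginals.*

A distribution within $\eta$ of some product distribution is within $3\eta$ of the product of its own marginals. Adding the exceptional probability $\eta$ gives $4\eta=\delta/K$.

**(P2)** *Let $Y'$ be distributed like $Y$ and independent of everything else. Then $(W,Y)$ and $(W,Y')$ are within distance $3\delta$.*

Write $W(X,Y)$ to show the inputs used. Exchanging names, $(W(X,Y),Y')$ has the same distribution as $(W(X,Y'),Y)$. Except with probability $2\delta$, both $Y$ and $Y'$ are disjoint from $X$. For any such fixed triple, $W(X,Y)$ and $W(X,Y')$ are within distance $\delta$, because every test on $W$ is a $Q$-query distinguisher for the view of R.

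Now define $\alpha_i(z)=\Pr[x_i=z\mid W]$, $\beta_i(z)=\Pr[y_i=z\mid W]$ and
$$L=\{(i,z):\ \beta_i(z)<1/(2K)\}.$$
The set $L$ is a function of $W$.

**Lemma 8.** $\mathbb E\,|X\setminus L|\le6\delta n$.

*Proof.* Let $A$ be the event that the protocol answers "disjoint". It is determined by $W$ and has probability at least $1-2\delta$. Fix $i$. Correctness on intersecting inputs gives $\Pr[A\wedge x_i=y_i]\le\delta/K$. By (P1),
$$\mathbb E\Big[\mathbf 1_A\sum_z\alpha_i(z)\beta_i(z)\Big]\le 2\delta/K .$$
Outside $L$ we have $\beta_i(z)\ge1/(2K)$. Hence the left side is at least $\Pr[A\wedge(i,x_i)\notin L]/(2K)$. It follows that $\Pr[(i,x_i)\notin L]\le4\delta+2\delta$. ∎

**Lemma 9.** $\Pr[\,|L|\ge52n\,]\le1/4$.

*Proof.* Let $L^*$ consist of the first $\min\{|L|,\lfloor K/2\rfloor\}$ elements of $L$ in a fixed order. Put $\theta=|L^*|/K\le\frac12$. By the definition of $L$,
$$\Pr[Y\cap L^*\ne\varnothing\mid W]\le\theta/2 .$$
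The coordinates of $Y'$ are independent and uniform given $W$, so
$$\Pr[Y'\cap L^*\ne\varnothing\mid W]\ge1-e^{-\theta}\ge3\theta/4 .$$
Thus (P2) gives $\mathbb E\,\theta/4\le3\delta$, that is, $\mathbb E|L^*|\le12\delta K\le13n$. Since $\lfloor K/2\rfloor\ge64n$, the event $|L|\ge52n$ implies $|L^*|\ge52n$. Markov's inequality finishes the proof. ∎

**Counting.** Call an execution *good* if $|L|<52n$ and $|X\setminus L|\le24\delta n$. By the two lemmas and Markov's inequality, an execution is good with probability at least $\frac12$. The set $X$ is independent of $\rho_R$, $\rho_S$, $Y$, $H$ and the eavesdropper's coins taken together. We can therefore fix all of these so that at least $K^n/2$ sets $X$ give a good execution.

Suppose R never sends more than $c$ bits. Each bit sent by S is now a function of the preceding transcript, so at most $2^c$ transcripts can occur. Each transcript determines $W$ and hence $L$.

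For a given $L$ with $|L|<52n$, there are at most $(52e)^n\le2^{8n}$ choices for $X\cap L$. In a good execution there are then at most $K^{24\delta n}$ choices for the remaining coordinates of $X$. Therefore
$$K^n/2\le2^c\cdot2^{8n}\cdot K^{24\delta n},$$
and $c\ge(1-24\delta)\,n\log K-8n-1$. This proves Proposition 6. ∎

## 7 Analysis of Sieve PSI

### 7.1 Proof of Theorem 3

The combinatorial part of the proof is the following lemma, whose proof is deferred to Section 7.2.

**Lemma 10.** *Consider a bucket with at most $m$ distinct candidates, in which no false candidate equals any table entry. If the hash functions of the layers are truly random, then the sieve discards exactly the false candidates, except with probability $2^{-\Omega(\kappa)}$.*

**Lemma 4 applies.** Computing tags requires only products of a data bit with an output bit of $F_k$. In the sieve, the coefficient of a data bit in a report is one of two predicates of the bucket's $O(m)$ announced bits.

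- *Slot $j$ is at position $p$ of the list in layer $i$.* This depends only on the flag of its group and on the number of earlier flags in that layer.
- *Slot $j$ is live at the start of layer $i$.* This is the bit announced for $j$ in the last earlier layer that listed it, or its initial bit if no layer did.

Counting has circuits of logarithmic depth, and the positions in each layer depend only on that layer's flags. Both predicates therefore have circuits of depth $O(\log m)$. Each announced bit is the xor of a public bit and an output bit of $F_{k'}$. Substituting gives circuits of depth $O(\log\kappa)$ in $k'$, which both parties can construct.

Barrington's theorem [4] turns a circuit of depth $d$ into a width-5 branching program of length at most $4^d$. So a fixed $D=\mathrm{poly}(\kappa)$, independent of $n$, suffices for both applications of Lemma 4.

**Cost.** In both applications the data has $M=O(\kappa(n+m))$ bits. With $B=\kappa P(\kappa)$ they cost $O(n)+\mathrm{poly}(\kappa)$ bits.

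In each bucket, the perfect hash function and the initial announcement take $O(m)$ bits. A layer takes $(2c+2)m/s$ bits. This is at most $4m$ for the last layer and at most $22m/\sqrt{s}$ for the others. Below the cap we have $\sqrt{s_{i+1}}=4^{\sqrt{s_i}}$, so there are $O(\log^*\kappa)$ layers and their costs sum to $O(m)$.

All buckets together thus take $O(n+m)$ bits and $O(\log^*\kappa)$ rounds. The work per key and per bucket is $\mathrm{poly}(\kappa)$.

**Correctness.** The parties use the public seed only to evaluate hash functions, and each failure event below can be recognized efficiently given both inputs. So we may treat the public hash functions as truly random when we bound failure probabilities. This changes them only negligibly.

By Lemma 4(a), the shares of $u(x)$ are correct for all $x\in X\cup Y$, except with negligible probability. Each key of $X\cup Y$ then has a single tag. Because of $g$, these tags are independent and uniform, so they are distinct and nonzero except with negligible probability. By a Chernoff bound, a party overflows a given bucket with probability at most $e^{-m/6}$. Finding $\pi$ fails with probability at most $2^{-\kappa}$.

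Outside these events, the true candidates are exactly the tags of $X\cap Y$, and Lemma 10 applies to every bucket.

It remains to check the hidden reports. Consider the *error-free* execution in which R is simply handed the correct reports. It does not depend on the coins of the second application of Lemma 4, and it determines polynomially many pairs $(j,\varphi)$. By (a) and a union bound, all of them are evaluated correctly except with negligible probability. In that case the real execution coincides with the error-free one, by induction over the messages.

**Simulating the view of S.** We change the real execution in four steps.

1. Pass to the error-free execution. R then no longer needs its secret coins from the second application of Lemma 4.
2. Replace the first message of that application by one for the zero key, using (b).
3. The key $k'$ now occurs only in the masks. Replace $F_{k'}$ by a random function. The masked announcements become uniform strings of fixed lengths.
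4. The only remaining dependence on $X$ is the reply of R in the first application. Replace it by a reply for the all-zero data, using (c).

The result can be generated from $Y$ alone.

**Simulating the view of R.** After the tags are computed, everything S does depends only on its *set* of tags, fresh coins and the messages exchanged. It therefore suffices to simulate the view of R during the computation of tags, jointly with that set. The simulator can then run the rest of the protocol honestly.

At least half of the bits in each row of $b$ are ones. So, except with negligible probability, every $y\in Y\setminus X$ has an index $i$ with $b_{i,h_i(y)}=1$.

By (a), we may compute the tags of S as $g(y)\oplus\sigma_R(y)\oplus u(y)$. This expression uses $k$ but none of the key holder's other secrets. By (b), we may then replace the first message by one for the zero key. Now $k$ occurs only in $u$, and we replace $F_k$ by a random function.

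The values $u(y)$ for $y\in Y\setminus X$ are now independent and uniform. The set of tags consists of $g(x)\oplus\sigma_R(x)$ for $x\in X\cap Y$, together with $n-|X\cap Y|$ uniform strings. It can be generated from $X$ and $X\cap Y$. ∎

### 7.2 Proof of Lemma 10

True candidates are never discarded. We show by induction that a layer with group size $s$ starts with $f\le m/s^2$ false candidates. This holds for $s_1=1$.

A group without false candidates has exactly one candidate in each live slot, equal to the table entry, so it is not flagged. Hence at most $f$ groups are flagged. They have at most $m/s$ slots in total, and the list is not truncated.

Condition on the earlier layers and on the values of $\gamma$ and $\gamma'$ at the table entries. The values at the false candidates are still independent and uniform. A false candidate can survive in two ways.

**Case 1: Its group $G$ is not flagged.** This requires that each slot of $G$ has at most one candidate, so $G$ has $f_G\le s$ false candidates. It also requires that the two xors agree. This happens with probability $2^{-c}$, independently for different groups.

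**Case 2: It passes the test in Step 4.** The equality $\gamma'(a)=\gamma'(T[\pi(a)])$ holds with probability $2^{-c}$, independently for different candidates and independently of Case 1.

The number of survivors is therefore bounded by a sum of independent variables. There is one variable in $\{0,f_G\}$ for each group to which Case 1 can apply, and one in $\{0,1\}$ for each false candidate. The mean of the sum is at most $2^{1-c}m$. The squared ranges add up to at most $sf+f\le2m$.

In the last layer $c=\kappa$, so there is a survivor with probability at most $2^{1-\kappa}m$.

In any other layer, let $s'\le\kappa$ be the next group size. The choice $c=8\sqrt s+2$ makes the mean at most $m/(2s'^2)$. By Hoeffding's inequality, the sum exceeds its mean by more than $m/(2\kappa^2)$ with probability at most
$$\exp\Big(-\frac{2\,(m/(2\kappa^2))^2}{2m}\Big)=e^{-\kappa/2}.$$
Otherwise at most $m/s'^2$ false candidates survive, as required. A union bound over the layers completes the proof. ∎

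### 7.3 Proof of Lemma 4

**The group.** Let $N=(2p_1+1)(2p_2+1)$ be a DCR modulus, and put $d=p_1p_2$ and $\omega=1+N$. The squares in $\mathbb Z_{N^3}^*$ form a direct product $G\times\langle\omega\rangle$. The factor $G$ is cyclic of odd order $d$ and can be sampled without knowing $d$, by taking $2N^2$-th powers. The factor $\langle\omega\rangle$ consists of the $N^2$ residues congruent to 1 modulo $N$, and logarithms in it are easy to compute. Under DCR, a uniform element of $G$ is indistinguishable from a uniform square [12].

**Conversion.** Suppose the parties hold $z$ and $z'$ with $z=z'\omega^v$ and $0\le v<N$. Define $\Lambda(z)=\log_\omega\big(z/(z\bmod N)\big)$. Since $z\equiv z'\pmod N$, we have $\Lambda(z)-\Lambda(z')\equiv v\pmod{N^2}$.

Both parties add a common uniform offset, independent of $z$ and $z'$, and reduce into $[0,N^2)$. The two resulting integers differ by exactly $v$, except with probability $1/N$.

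**The messages.** The key holder generates $N$ and an independent second modulus $\tilde N$ from primes of the same length, so that $d<\tilde N$. Let $\tilde G,\tilde d,\tilde\omega$ be the corresponding objects for $\tilde N$. It picks uniform $g_0,\dots,g_B\in\tilde G$ and $e_1,\dots,e_B\in[\tilde N^4]$. It sends both moduli and the following.

- The $g_i$, and the matrix $E_{j,i}=g_i^{e_j}\,\tilde\omega^{\,d\,[i=j]}$ for $1\le j\le B$ and $0\le i\le B$.
- For $i\in[\ell]$ and $x\in\{0,1\}$, the element $C_{i,x}$ obtained by multiplying $\omega^{[k_i=x]}$ with a fresh uniform element of $G$.
- One offset modulo $\tilde N^2$ and $D$ offsets modulo $N^2$.

The data holder cuts $b$ into blocks $(v_1,\dots,v_B)$. For each block it picks a uniform $v_0\in[\tilde N^4]$ and replies with $z=\prod_{i=0}^Bg_i^{v_i}$. The bounds on length and time follow from this description and the evaluation below.

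**(a)** Say that the parties *hold* a bit $\beta$ if they have integers $a$ and $a'$ with $a-a'=d\beta$. For each block and each $j\in[B]$,
$$\prod_{i=0}^B E_{j,i}^{v_i}=z^{e_j}\,\tilde\omega^{\,dv_j}.$$
The data holder can compute the left side and the key holder can compute $z^{e_j}$. After a conversion with respect to $\tilde N$, they hold $v_j$.

If they hold $\beta$, then $C_{i,x}^{a}/C_{i,x}^{a'}=\omega^{d\beta[k_i=x]}$, because $G$ has order $d$. After a conversion they hold $\beta\,[k_i=x]$. They can also add held values locally.

They can therefore follow $\varphi$ step by step. For each of the five states they hold the product of the data bit and the indicator that the program is in this state. Step $t$ uses the $t$-th offset, which is independent of the values it is applied to. The total failure probability is $O(D/N+1/\tilde N)$. At the end they hold $b_j\varphi(k)$. Since $d$ is odd, the parities of their integers are the required shares.

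**(b)** We first remove $d$ from the matrix, one row at a time. For row $j$, replace $g_j$ by a uniform square. This is undetectable under DCR for $\tilde N$, because the message can be generated without the factors of $\tilde N$.

Up to negligible distance, $e_j\bmod\tilde N^2$ is uniform and independent of $e_j\bmod\tilde d$. It affects only the entry $E_{j,j}$. Except with negligible probability, the $\langle\tilde\omega\rangle$-component of $g_j$ is a generator, and then the corresponding component of $E_{j,j}$ is uniform. So we may drop the factor $\tilde\omega^d$ and afterwards move $g_j$ back into $\tilde G$.

Once all rows are treated, the message can be generated without the factors of $N$. By DCR for $N$, the $C_{i,x}$ can then be replaced by uniform squares. The result does not depend on $k$.

**(c)** Except with negligible probability, $g_0$ generates $\tilde G$. The replies $z$ are then statistically close to independent uniform elements of $\tilde G$, whatever the data. ∎

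## 8 Conclusion and Future Work

For large sets and small error, semi-honest PSI costs $2\log(n/\delta)\pm O(1)$ bits per key with correlated randomness and a random oracle, and $\Theta(1)$ bits per key under DCR. Within the first model, better correlations or data structures can affect only the additive term. Larger savings need tools outside that model.

Three questions remain. The first is whether a constant number of bits per key can be reached at a practical computational cost, for which Lemma 4 is the bottleneck. The second is whether Theorem 3 extends to malicious parties. The third is whether it extends to secret-shared outputs, since our sieve relies on R knowing which candidates survive.
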